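\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tors}{\mathrm{tors}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\img}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Ideal classes from torsion line bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

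\begin{abstract}
We give a short proof of the theorem of Gillibert and Levin on the specialisation of $m$-torsion line bundles to ideal classes. It rests on one observation: for almost every specialisation, a certain relative Picard group has no $m$-torsion. We also correct the statement for varieties that are not normal.
\end{abstract}


\section{Introduction}

This note simplifies the proof of a theorem of Gillibert and Levin \cite[Theorem~2.4]{GL}. Roughly speaking, the theorem says that torsion in the Picard group of a variety over $\Q$ survives in the class groups of many of its closed points, up to a loss measured by units.

The theorem turns geometric constructions into families of number fields with large class group, following a method introduced by Levin \cite{Lev07}. It recovers classical results of Nagell, Yamamoto and Weinberger (see the survey \cite{Survey}), and it gives a partial answer to a question of Agboola and Pappas \cite{AP}.

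For smooth projective varieties the result takes the following form, which contains \cite[Theorem~1.1]{GL}. The notation and the meaning of ``almost all'' are explained in \S\ref{notation}.

\begin{thm}
\label{intro}
Let $V$ be a smooth projective variety of dimension $l$ over $\Q$, with a smooth projective model $\V$ over $\Z_S$ for some finite set of primes $S$. Let $m>1$, and let $\phi:V\dashrightarrow\A^l$ be generically finite of degree $d$. For almost all $t\in\Z^l$, the fibre $P_t=\phi^{-1}(t)$ is the spectrum of a number field $K_t$ of degree $d$, and the map
$$
P_t^*:\Pic(V)[m]=\Pic(\V)[m]\longrightarrow\Cl(\OO_{K_t,S})[m]
$$
satisfies
$$
\rk_m\img(P_t^*)\geq\rk_m\Pic(V)[m]+\#S-\rk\OO_{K_t,S}^\times.
$$
If $d>1$, these $K_t$ fall into infinitely many isomorphism classes.
\end{thm}

The main result, Theorem~\ref{main}, requires neither smoothness nor projectivity. For normal $V$ it is exactly \cite[Theorem~2.4]{GL}, with the same error terms. That theorem is stated without normality, but it then fails for a nodal cubic (Remark~\ref{nodal}). Theorem~\ref{main} therefore includes a correction, which vanishes for normal $V$. Our argument also gives the uncorrected bound whenever the proof in \cite{GL} applies.

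We know of two earlier proofs. Both adjoin $m$-th roots of $r=\rk_m\Pic(V)[m]$ functions at once, and need the resulting cover of degree $m^r$ to be geometrically irreducible. Both apply Hilbert's irreducibility theorem over an auxiliary number field, built from roots of unity and radicals of the primes in $S$. Levin \cite[\S4]{Lev08} then selects a prime dividing $m$ and compares the degrees of several radical extensions; see also \cite[Theorem~5]{LYW}. Gillibert and Levin instead use the Kummer sequence in flat cohomology, determine the $S$-units modulo rational ones and $m$-th powers by linear disjointness, and prove a lemma on $m$-ranks in exact sequences. The accounts for curves in \cite{BG,Survey} also rest on Kummer theory.

The proof below needs none of these steps. The line bundles specialise to ideals $\fa_1,\dots,\fa_r$. We record each relation among their classes \emph{together with a generator} of the principal ideal concerned, and divide by the relations that already hold on $V$. This gives a finitely generated group $\Gamma$ of rank $\delta=\rk\OO_{K_t,S}^\times-\#S$. An $m$-torsion element of $\Gamma$ would give an $m$-th root that exists at $P_t$ but not on $V$, and Hilbert's theorem over $\Q$ excludes this. Hence $\delta$ relations generate all the others modulo $m$, and the theorem follows.

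The arithmetic inputs are the finite generation of the $S$-units and Hilbert's theorem, which is itself part of the assertion to be proved. The reformulation in terms of rational functions is Levin's \cite[\S4]{Lev08}. The way we use Hilbert's theorem comes from the proof of N\'eron's specialisation theorem \cite[\S11.1]{Ser}; see \cite{Feng} for a version for the multiplicative group. The group $\Gamma$ is a concrete form of the classical group of rigidified line bundles (cf.\ \cite[\S8.1]{BLR}). What seems to be new is the deduction of the class group bound from the absence of torsion in this group.

Section~2 contains the proofs of Theorems~\ref{main} and~\ref{intro}. Section~3 illustrates them with hyperelliptic curves.


\section{Specialisation of $m$-th roots}

\subsection{Notation and definitions}
\label{notation}

We fix an integer $m>1$ and a finite set $S$ of prime numbers, and put $\Z_S=\Z[S^{-1}]$. For a number field $K$ we put $\OO_{K,S}=\OO_K[S^{-1}]$. For an abelian group $A$, we write $A[m]$ for its $m$-torsion and $A/m$ for $A/mA$. When $A$ is finitely generated, $\rk A$ is its free rank, and $\rk_mA$ is the greatest $r$ for which $(\Z/m)^r$ embeds in $A$.

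Varieties are geometrically integral, separated and of finite type. Throughout, $V$ is a variety of dimension $l\geq1$ over $\Q$, with function field $F$. Thus $\Q$ is algebraically closed in $F$. We fix a generically finite rational map $\phi:V\dashrightarrow\A^l$ of degree $d$, and write $P_t$ for its fibre over $t$.

A property holds for \emph{almost all} $t\in\Z^l$ if the number of exceptions with $\max_j|t_j|\leq N$ is $O(N^{l-1/2}\log N)$, and is $O(\sqrt N)$ when $l=1$. Finitely many such properties hold simultaneously for almost all $t$.

Torsors occur only in the hypothesis of the main theorem, which we now translate. A $\mu_m$-torsor $T\to V$ lifting $L\in\Pic(V)[m]$ amounts to an isomorphism $\sigma:L^{\otimes m}\to\OO_V$ \cite[III, \S4]{Mil}. Let $s$ be a nonzero rational section of $L$, let $D$ be its Cartier divisor, and put $f=\sigma(s^{\otimes m})$. Then $\dv f=mD$, and outside the support of $D$ the torsor is obtained by extracting an $m$-th root of $f$. The subgroup $H^1(\OO_{K,S},\mu_m)$ of $H^1(K,\mu_m)=K^\times/m$ consists of the classes whose valuations outside $S$ are divisible by $m$. So, for $P\in V(K)$ outside the support of $D$,
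\begin{equation}
\label{dictionary}
P^*T\in H^1(\OO_{K,S},\mu_m)\iff f(P)\OO_{K,S}=\fa^m
\end{equation}
for some fractional ideal $\fa$.

Finally, let $\Pic(V)[m]'$ be the quotient of $\Pic(V)[m]$ by the classes of the Cartier divisors $E$ with $mE=0$. If $V$ is normal, Cartier divisors embed in the free group of Weil divisors, so $\Pic(V)[m]'=\Pic(V)[m]$. (Both groups are finite, being subquotients of $H^1(V_{\overline{\Q}},\mu_m)$. This serves only to give a meaning to their $m$-ranks.)

\subsection{Hilbert's Irreducibility Theorem}

We use Hilbert's theorem over $\Q$, in the quantitative form found in Cohen \cite{Coh} and Serre \cite[Ch.~9 and~13]{Ser}.

\begin{thm}[Hilbert Irreducibility Theorem]
\label{HIT}
Let $W$ be an integral scheme of finite type and dimension $l$ over $\Q$, and let $Z\subsetneq W$ be closed. Let $\psi:W\dashrightarrow\A^l$ be generically finite. For almost all $t\in\Z^l$, the fibre $\psi^{-1}(t)$ avoids $Z$ and is the spectrum of a number field of degree $\deg\psi$.
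\end{thm}

This is the usual statement about irreducible polynomials, applied to the minimal polynomial of a primitive element of $\Q(W)$ over $\Q(\A^l)$. Indeed, above a suitable dense open subset of $\A^l$, the map $\psi$ is the cover defined by that polynomial and its fibres avoid $Z$. The complement of the open subset contributes $O(N^{l-1})$ exceptions.

In particular, for almost all $t$ we have $P_t=\Spec(K_t)$ with $[K_t:\Q]=d$, and $P_t$ avoids any proper closed subset of $V$ fixed in advance. The next lemma says that specialisation creates no new roots.

\begin{lem}
\label{roots}
Let $Q\in F[Y]$ be monic. For almost all $t$, every root in $K_t$ of the specialised polynomial $Q(P_t,Y)$ is the value at $P_t$ of a root of $Q$ in $F$.
\end{lem}

\begin{proof}
By factoring $Q$, we may assume that it is irreducible. Let $\Spec(B)$ be a dense open subset of $V$ on which $\phi$ and the coefficients of $Q$ are regular. Theorem~\ref{HIT}, applied to the integral scheme $\Spec(B[Y]/(Q))$, shows that $K_t[Y]/(Q(P_t,Y))$ is a field for almost all $t$. For such $t$, the polynomial $Q(P_t,Y)$ has a root in $K_t$ only if $Q=Y-h$, and then that root is $h(P_t)$.
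\end{proof}

\subsection{The main result}

\begin{thm}
\label{main}
Suppose that each $L\in\Pic(V)[m]$ lifts to a $\mu_m$-torsor $T\to V$ with $P^*T\in H^1(\OO_{K,S},\mu_m)$ for all number fields $K$ and all $P\in V(K)$. Then, for almost all $t\in\Z^l$, the fibre $P_t$ is the spectrum of a number field $K_t$ of degree $d$, and
\begin{equation}
\label{maineq}
\rk_m\Cl(\OO_{K_t,S})\geq r+\#S-\rk\OO_{K_t,S}^\times,
\end{equation}
where $r=\rk_m\Pic(V)[m]'$. If $V$ is normal, then $r=\rk_m\Pic(V)_{\tors}$.
\end{thm}

We carry out the argument for rational functions, so that it also yields Theorem~\ref{intro}. For $n\in\Z^r$ we write $f^n=\prod_if_i^{n_i}$ and $\fa^n=\prod_i\fa_i^{n_i}$.

\begin{prop}
\label{key}
Let $f_1,\dots,f_r\in F^\times$. Suppose that, for $c\in\Z_S^\times$ and $n\in\Z^r$,
\begin{equation}
\label{indep}
cf^n\text{ is an $m$-th power in $F$ only if }n\in m\Z^r.
\end{equation}
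Then the following holds for almost all $t$. If $\fa_1,\dots,\fa_r$ are fractional ideals with $\fa_i^m=f_i(P_t)\OO_{K_t,S}$, then the subgroup $A$ of $\Cl(\OO_{K_t,S})$ generated by their classes satisfies
$$
\rk_mA\geq r+\#S-\rk\OO_{K_t,S}^\times.
$$
\end{prop}

\begin{proof}
The functions $cf^n$ form a finitely generated subgroup $G$ of $F^\times$, so $G/G^m$ has a finite set of representatives $g$. For almost all $t$, the $f_i$ are regular and nonzero at $P_t$, and the conclusion of Lemma~\ref{roots} holds for the corresponding polynomials $Y^m-g$. By rescaling $Y$, it then holds for $Y^m-g$ for every $g\in G$. Fix such a $t$, and write $P=P_t$, $K=K_t$, $R=\OO_{K,S}$ and $\delta=\rk R^\times-\#S$.

Consider the group
$$
\Gamma=\frac{\{(x,n)\in K^\times\times\Z^r \mid xR=\fa^n\}}{\{(cf^n(P),mn)\mid c\in\Z_S^\times,\ n\in\Z^r\}}.
$$
The maps $u\mapsto(u,0)$, $(x,n)\mapsto n$ and $n\mapsto[\fa^n]$ give an exact sequence
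\begin{equation}
\label{sequence}
0\longrightarrow R^\times/\Z_S^\times\longrightarrow\Gamma\longrightarrow(\Z/m)^r\longrightarrow A\longrightarrow0.
\end{equation}
Exactness at $\Gamma$ holds because $(x,mn)$ is equivalent to $(x/f^n(P),0)$, and elsewhere it is immediate. Thus $\Gamma$ is finitely generated of rank $\delta$.

We claim that $\Gamma[m]=0$. If the class of $(x,n)$ is killed by $m$, then $x^m=cf^n(P)$ for some $c\in\Z_S^\times$. By the choice of $t$, we have $x=h(P)$ for some $h\in F$ with $h^m=cf^n$. By \eqref{indep}, $n=mn'$ with $n'\in\Z^r$. Then $c'=h/f^{n'}$ is an $m$-th root of $c$ in $F$, so it lies in $\Q$, and hence in $\Z_S^\times$. Therefore $(x,n)=(c'f^{n'}(P),mn')$ is trivial in $\Gamma$, as claimed.

It follows that $\Gamma/m\simeq(\Z/m)^\delta$. By \eqref{sequence}, $A$ is the quotient of $(\Z/m)^r$ by a subgroup with $\delta$ generators. Lift these generators to $\Z^r$, and let $\Lambda$ be the quotient of $\Z^r$ by the lifts. Then $A\simeq\Lambda/m$, and $\Lambda$ has a free direct summand of rank at least $r-\delta$. Hence $\rk_mA\geq r-\delta$.
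\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $L_1,\dots,L_r\in\Pic(V)[m]$ whose images form a basis of a subgroup $(\Z/m)^r$ of $\Pic(V)[m]'$. As in \S\ref{notation}, the torsors given by the hypothesis provide Cartier divisors $D_i$ of class $L_i$ and functions $f_i$ with $\dv f_i=mD_i$.

If $cf^n=h^m$ with $h\in F$, then the Cartier divisor $\sum n_iD_i-\dv h$ is killed by $m$. So $\sum n_iL_i$ vanishes in $\Pic(V)[m]'$, and $n\in m\Z^r$. This proves \eqref{indep}. For almost all $t$, the point $P_t$ avoids the supports of the $D_i$, and \eqref{dictionary} provides the ideals $\fa_i$. Proposition~\ref{key} now gives \eqref{maineq}.
\end{proof}

\begin{rmq}
\label{nodal}
For arbitrary $V$, one cannot take $r=\rk_m\Pic(V)_{\tors}$ in \eqref{maineq}, as is done in \cite[Theorem~2.4]{GL}. Let $m=2$, and let $V$ be the projective nodal cubic $y^2=x^2(x+1)$. Its normalisation is $\mathbb{P}^1$, with coordinate $u=y/x$, and the points above the node are $u=\pm1$. We have $\Pic(V)\simeq\Z\oplus\Q^\times$, so $\rk_2\Pic(V)_{\tors}=1$.

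The class of order $2$ is that of the Cartier divisor $E$ with local equation $u$ near the node and $1$ elsewhere. Since $u^2=x+1$ is a unit at the node, $2E=0$. The torsor defined by $\OO_V(E)^{\otimes2}=\OO_V$ becomes trivial on $\mathbb{P}^1$, and every $K$-point of $V$ lifts to a $K$-point of $\mathbb{P}^1$. So the hypothesis of the theorem holds with $S=\emptyset$. For $\phi=u$ we get $K_t=\Q$, and the uncorrected inequality reads $0\geq1$. It also fails for $\phi=u^2$: by genus theory, $\Q(\sqrt{-p})$ has odd class number for each of the $\gg N/\log N$ primes $p\leq N$ with $p\equiv3\pmod4$.
\end{rmq}

\begin{rmq}
The proof in \cite{GL} needs the fibre product $X$ of the chosen torsors to be geometrically integral, and this is what fails for the nodal cubic. Whenever $X$ is geometrically integral, the associated functions satisfy \eqref{indep}. Indeed, write $f_i=y_i^m$ on $X$. If $cf^n=h^m$ with $n\notin m\Z^r$, then $h/y^n$ is a function on $X$ which is algebraic over $\Q$ but does not lie in $F$, a contradiction. So Proposition~\ref{key} gives the bound of \cite{GL} in all such cases, whether or not $V$ is normal.
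\end{rmq}

\subsection{Smooth projective varieties}

\begin{proof}[Proof of Theorem~\ref{intro}]
The scheme $\V$ is regular, so the restriction $\Pic(\V)\to\Pic(V)$ is onto, and its kernel is generated by the components of the closed fibres. The fibre at $p$ is smooth, and it is connected by Zariski's connectedness theorem. It is therefore a prime divisor, equal to $\dv p$. Hence $\Pic(\V)=\Pic(V)$.

Let $r=\rk_m\Pic(V)[m]$. Choose divisors $\D_1,\dots,\D_r$ on $\V$ whose classes form a basis of a subgroup $(\Z/m)^r$, and functions $f_i$ with $\dv f_i=m\D_i$ on $\V$. They satisfy \eqref{indep}, because $cf^n=h^m$ implies $\sum n_i\D_i=\dv h$. For almost all $t$, the point $P_t$ avoids the supports of the $\D_i$, and by projectivity it extends to a morphism $\Spec(\OO_{K_t,S})\to\V$. Pulling back the equality $\dv f_i=m\D_i$ gives
$$
f_i(P_t)\OO_{K_t,S}=\fa_i^m,\qquad\text{where }\fa_i=P_t^*\OO_{\V}(-\D_i).
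$$
The classes of the $\fa_i$ lie in $\img(P_t^*)$, so Proposition~\ref{key} gives the inequality.

Finally, let $k$ be a number field of degree $d>1$. The minimal polynomial of a primitive element of $k$ has no root in $F$. By Lemma~\ref{roots}, $K_t\not\simeq k$ for almost all $t$. So finitely many fields cannot account for almost all $t$.
\end{proof}

\begin{rmq}
\begin{enumerate}
\item[$(i)$] A map $\phi$ with $d>1$ always exists: take a transcendence basis of $F$ and square one of its elements.
\item[$(ii)$] In this setting, $\Gamma$ classifies the line bundles in the subgroup generated by the $\OO_{\V}(\D_i)$, equipped with a trivialisation along $\Spec(\OO_{K_t,S})$. The sequence \eqref{sequence} is then the familiar exact sequence of a relative Picard group.
\end{enumerate}
\end{rmq}


\section{Applications}

The applications in \cite{GL} all concern smooth varieties, so Remark~\ref{nodal} does not affect them. As an example, we recover the injectivity statement behind \cite[Corollaries~3.2 and~3.8]{GL}. The choice of $\phi$ is taken from that paper.

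\begin{cor}
Let $V$ be a hyperelliptic curve over $\Q$ with a rational Weierstrass point, and let $\V$ be a smooth projective model of $V$ over $\Z_S$. For infinitely many imaginary quadratic fields $K$, there is a point $P\in V(K)$ such that $P^*:\Pic(\V)_{\tors}\to\Cl(\OO_{K,S})$ is injective.
\end{cor}

\begin{proof}
After rescaling, $V$ has an equation $y^2=w(x)$, where $w\in\Z[x]$ has odd degree and leading coefficient $-1$. Let $M$ be the product of the primes in $S$, and let $\phi=x-1/M$. For large positive $t$, the number $w(t+1/M)$ is negative and has odd valuation at each $p\in S$. So $K_t$ is imaginary quadratic with a single prime above each $p\in S$, and $\rk\OO_{K_t,S}^\times=\#S$.

Apply Theorem~\ref{intro} with $m$ equal to each prime factor of the order of the finite group $\Pic(V)_{\tors}$. For all but $O(\sqrt N)$ integers $1\leq t\leq N$, the kernel of $P_t^*$ contains no element of prime order, so $P_t^*$ is injective on torsion. Each quadratic field occurs for only $O(\sqrt N)$ of these $t$, by the last paragraph of the proof of Theorem~\ref{intro}.
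\end{proof}


\end{document}
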